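\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{\Large Learning-Augmented Streaming MAX-CUT by Random Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Peng and Vakilian [ITCS'25] proved that noisy predictions break the $1/2$-approximation barrier for estimating the MAX-CUT value in a stream. If an oracle reports each vertex's side in an optimal cut correctly with probability $1/2+\eps$, then one pass gives a $(1/2+\Omega(\eps^2))$-approximation, using $\poly(1/\eps)$ words in insertion-only streams and $\poly(1/\eps,\log n)$ words in dynamic streams.

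We give a one-page proof of this theorem. Our algorithm hashes the vertices into $\poly(1/\eps)$ buckets, merges the vertices that share both a bucket and a predicted label, and returns the MAX-CUT value of the merged graph. The analysis uses Chebyshev's inequality once and Markov's inequality once. It gives the ratio $1/2+\eps^2$ with $\poly(1/\eps)$ words in both stream models, and it also covers weighted graphs.
\end{abstract}

\section{Introduction}

The MAX-CUT value of a graph is the largest number of edges that cross a bipartition of its vertices. Computing it is NP-hard, and the algorithm of Goemans and Williamson~\cite{GW95} approximates it within a factor of $0.878$.

This paper is about estimating the value in the streaming model, where an algorithm with little memory reads the edges once. In an \emph{insertion-only} stream edges only arrive, while in a \emph{dynamic} stream they may also be deleted. Half the number of edges is always a $1/2$-approximation, and one counter computes it. Kapralov and Krachun~\cite{KK19} proved that every constant ratio above $1/2$ needs space linear in the number $n$ of vertices.

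A \emph{learning-augmented} algorithm may also consult predictions about its input. In the model of \emph{$\eps$-accurate predictions}~\cite{CdG24,GMM25}, each vertex has a label that agrees with a fixed optimal cut with probability $1/2+\eps$, independently of the other labels. Dong, Peng and Vakilian~\cite{DPV25} showed that such labels suffice to beat $1/2$ in very small space.

The obstacle is that one wrong label on a vertex of high degree can ruin the predicted cut. Most of the work in~\cite{DPV25} goes into these vertices. They are found by reservoir sampling or $\ell_0$-sampling, their edges to each predicted side are estimated by CountMin sketches, and the estimates are used to evaluate two candidate cuts. This suggests the following question.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\em Can a streaming algorithm with $\eps$-accurate predictions beat the ratio $1/2$ without finding the high-degree vertices or estimating their degrees?}}
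\end{center}

\subsection{Our Results}

We show that it can, and so obtain a short proof of the main theorem of~\cite{DPV25}.

\begin{theorem}[Theorem 1.1 of~\cite{DPV25}]\label{thm:main}
For every $\eps\in(0,\frac12]$ there is a one-pass algorithm that, given an $\eps$-accurate oracle, returns a $(\frac12+\Omega(\eps^2))$-approximation of the MAX-CUT value with probability at least $2/3$. Its space is $\poly(1/\eps)$ words in insertion-only streams and $\poly(1/\eps,\log n)$ words in dynamic streams.
\end{theorem}

The version we prove, Theorem~\ref{thm:contract}, is somewhat stronger. The ratio is $\frac12+\eps^2$, the failure probability is any chosen $\delta$, and the space is $O(\eps^{-12}\delta^{-4})$ words in both models. The output is the value of an actual cut, so it never exceeds the optimum. Parallel edges are allowed, which covers positive integer weights whose sum fits in a word. The weighted case was left open in~\cite{DPV25}.

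The idea is as follows. The predicted cut would be good enough if we could correct the labels of the few high-degree vertices. A random hash function puts these vertices in different buckets, and those buckets contain only a small share of the remaining degree. We can therefore correct each such vertex by moving its whole bucket. We do not know which buckets to move, but there are few buckets, so we try every possibility at the end of the stream. High-degree vertices thus appear only in the analysis. There is no sampling, frequency estimation or greedy step, and no separate case for graphs with few edges.

As in~\cite{DPV25}, a constant-factor estimate of $\eps$ is enough, since our proof uses $\eps$ only as a lower bound on the bias. It also suffices that each stream item carries the labels of its two endpoints.

The simplification has two costs, and neither affects Theorem~\ref{thm:main}. First, our polynomial is larger: the insertion-only algorithm of~\cite{DPV25} uses $\tilde O(\eps^{-7}\delta^{-3})$ words, apart from graphs with $O(\eps^{-11}\delta^{-7})$ edges, which it stores and solves exactly. Second, our postprocessing is an exhaustive search, with time exponential in $\poly(1/\eps,1/\delta)$.

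\subsection{Related Work}

Predictions have been used in streaming algorithms for frequency estimation~\cite{HIKV19} and subgraph counting~\cite{CEI22}. Offline MAX-CUT with $\eps$-accurate predictions was studied in~\cite{CdG24,GMM25}. The closest work to ours is~\cite{DPV25}, and we take two ideas from it: separating the vertices by degree, and applying Chebyshev's inequality to the predicted cut on the low-degree vertices. Our Lemma~\ref{lem:corrected} is a variant of its analysis of low-degree graphs. We use none of its results.

Dong, Peng, Vakilian, Velusamy and Xu~\cite{DPV26} recently obtained a $(1-\eta)$-approximation for Boolean Max-CSPs, provided that $\eps$ is known to high accuracy. We do not recover this much better ratio. Their algorithm keeps the sampling and sketching steps of~\cite{DPV25} and adds a step that inverts the noise.

\medskip
Separating heavy items by hashing is the principle behind CountSketch~\cite{CCF04} and CountMin~\cite{CM05}. Summarizing a graph stream by hashing its vertices and keeping a record for each pair of buckets is also a known technique~\cite{TCM16,CCE16}. What we add is to split each bucket by predicted label and to maximize over all cuts of the resulting graph.

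\section{Preliminaries and Problem Statement}

\paragraph{Notations.}
The graph $G=(V,E)$ is undirected and has vertex set $V=[n]$. It has no loops but may have parallel edges. A labeling $x\in\{-1,1\}^V$ \emph{cuts} an edge $(u,v)$ if $x_u\ne x_v$, and $\opt$ is the largest number of edges cut by any labeling. We assume $\opt\geq1$, since our algorithm returns $0$ on a graph with no edges.

Fix an optimal labeling $x^*$, and let $E^*$ be the set of edges it cuts. Our analysis counts only these edges. We write $d(v)$ for the number of edges of $E^*$ at $v$, and $\val(x)$ for the number of edges of $E^*$ cut by $x$. Thus $|E^*|=\opt$ and $\sum_{v}d(v)=2\,\opt$.

\paragraph{Universal Hashing~\cite{CW79}.}
For every positive integer $w$ there is a random function $h:V\to[w]$, described by $O(\log n)$ bits in addition to $w$, such that $\Pr[h(u)=h(v)]\le 1/w$ for all $u\neq v$. One may take $h(v)=1+((av+b)\bmod p)\bmod w$, where $p\in(n,2n]$ is a prime and $a\ne0$ and $b$ are uniformly random residues modulo $p$. We call $h(v)$ the \emph{bucket} of $v$.

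\paragraph{Problem Statement.}
The input is a fixed sequence of items $((u,v),\Delta)$, where $\Delta=1$ inserts the edge $(u,v)$ and $\Delta=-1$ deletes it, and $G$ is the graph left at the end. Insertion-only streams are the special case in which $\Delta$ is always $1$. A word can hold a vertex name or an edge count.

An \emph{$\eps$-accurate oracle} gives access to a vector $Y\in\{-1,1\}^V$ whose entries are independent and satisfy $\Pr[Y_v=x^*_v]=\frac12+\eps$. As in~\cite{DPV25}, the oracle is not charged to the algorithm's space. An output $\alg$ is an \emph{$\alpha$-approximation} if $\alpha\cdot\opt\le\alg\le\opt$. Throughout, $\eps\in(0,\frac12]$, and $\delta\in(0,1)$ is the allowed failure probability.

\section{The Simple Case of Correct High-Degree Labels}

We first show that the predicted cut is good once the labels of the high-degree vertices are corrected. Set
\[
\theta=\frac{\delta\eps^4}{4},\qquad
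H=\{v\in V: d(v)>\theta\cdot\opt\},\qquad
Z_v=\begin{cases}x^*_v&\text{if }v\in H,\\ Y_v&\text{if }v\notin H.\end{cases}
\]
The set $H$ is not random, and $|H|\le 2/\theta$ because the degrees $d(v)$ sum to $2\,\opt$.

\begin{lemma}\label{lem:corrected}
With probability at least $1-\frac\delta2$, we have $\val(Z)\ge(\frac12+\frac32\eps^2)\cdot\opt$.
\end{lemma}

\begin{proof}
For $e\in E^*$, let $X_e$ indicate that $Z$ cuts $e$, so that $\val(Z)=\sum_{e\in E^*}X_e$. Write $\Pr[Z_v=x_v^*]=\frac12+\eps_v$, and note that $\eps_v\ge\eps$ for every $v$. An edge $e=(u,v)$ of $E^*$ is cut by $Z$ exactly when its two labels are both right or both wrong. Hence
\[
\E[X_e]=(\tfrac12+\eps_u)(\tfrac12+\eps_v)+(\tfrac12-\eps_u)(\tfrac12-\eps_v)=\tfrac12+2\eps_u\eps_v\ge\tfrac12+2\eps^2,
\]
and $\E[\val(Z)]\ge(\frac12+2\eps^2)\cdot\opt$.

The variable $X_e$ depends only on the predictions at the endpoints of $e$ outside $H$. So $X_e$ and $X_f$ are independent unless $e$ and $f$ have a common endpoint outside $H$. At most $\sum_{v\notin H}d(v)^2$ ordered pairs $(e,f)$ have such an endpoint, including pairs with $e=f$. Two indicators have covariance at most $\frac14$, so
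\[
\Var[\val(Z)]\le\frac14\sum_{v\notin H}d(v)^2\le\frac{\theta\cdot\opt}{4}\sum_{v\in V}d(v)=\frac\theta2\cdot\opt^2 .
\]
By Chebyshev's inequality, $\val(Z)$ falls more than $\frac{\eps^2}{2}\opt$ below its mean with probability at most $2\theta/\eps^4=\delta/2$.
\end{proof}

\section{Our Algorithm for Insertion-Only and Dynamic Streams}

\paragraph{Overview of the Algorithm.}
The \emph{class} of a vertex $v$ is the pair $\pi(v)=(h(v),Y_v)$. Algorithm~\ref{alg:contract} counts the edges between every two distinct classes. In other words, it maintains the weighted graph obtained by contracting each class to a single vertex. At the end it returns the MAX-CUT value of that graph.

\begin{algorithm}[ht]
\caption{Estimating the MAX-CUT value by random contraction}\label{alg:contract}
\begin{algorithmic}[1]
\Require An insertion-only or dynamic stream for $G$, and an $\eps$-accurate oracle for $Y$
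\Ensure An estimate of $\opt$
\Statex $\triangleright$ \textbf{Preprocessing phase}
\State Let $w=\lceil 64/(\delta^2\eps^6)\rceil$ and $K=[w]\times\{-1,1\}$.
\State Draw a universal hash function $h:V\to[w]$, independently of $Y$.
\State Set $C[\{a,b\}]\gets0$ for every two distinct classes $a,b\in K$.
\Statex $\triangleright$ \textbf{Streaming phase}
\For{each item $((u,v),\Delta)$}
  \State $a\gets(h(u),Y_u)$, \ $b\gets(h(v),Y_v)$
  \If{$a\ne b$} $C[\{a,b\}]\gets C[\{a,b\}]+\Delta$
  \EndIf
\EndFor
\Statex $\triangleright$ \textbf{Postprocessing phase}
\State \Return $\displaystyle\alg=\max_{s:K\to\{-1,1\}}\ \sum_{\{a,b\}:\,s(a)\ne s(b)}C[\{a,b\}]$
\end{algorithmic}
\end{algorithm}

When the stream ends, $C[\{a,b\}]$ is the number of edges of $G$ between the classes $a$ and $b$. Therefore
\begin{equation}\label{eq:alg}
\alg=\max_{s:K\to\{-1,1\}}\bigl(\text{number of edges of $G$ cut by the labeling }v\mapsto s(\pi(v))\bigr).
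\end{equation}

\begin{theorem}\label{thm:contract}
Let $\eps\in(0,\frac12]$ and $\delta\in(0,1)$. In insertion-only and in dynamic streams, Algorithm~\ref{alg:contract} makes one pass and uses $O(\eps^{-12}\delta^{-4})$ words. Its output is always at most $\opt$, and is at least $(\frac12+\eps^2)\cdot\opt$ with probability at least $1-\delta$.
\end{theorem}

Setting $\delta=1/3$ gives Theorem~\ref{thm:main}. The main step is to show that one of the labelings in~\eqref{eq:alg} is almost as good as $Z$.

\begin{lemma}\label{lem:hash}
With probability at least $1-\frac\delta2$, we have $\alg\ge\val(Z)-\frac{\eps^2}{2}\cdot\opt$.
\end{lemma}

\begin{proof}
Call a vertex $v$ \emph{bad} if it shares a bucket with some vertex of $H\setminus\{v\}$. Let $D$ be the number of edges of $E^*$ with a bad endpoint. Each vertex is bad with probability at most $|H|/w$, so
\[
\E[D]\le\frac{2|H|}{w}\cdot\opt\le\frac{4}{\theta w}\cdot\opt\le\frac{\delta\eps^2}{4}\cdot\opt .
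\]
By Markov's inequality, $D\le\frac{\eps^2}{2}\opt$ with probability at least $1-\frac\delta2$.

It remains to show that $\alg\ge\val(Z)-D$. Label each class $(i,y)\in K$ by
\[
s(i,y)=\begin{cases}x^*_u&\text{if bucket $i$ contains a vertex $u\in H$ (take any one)},\\ y&\text{otherwise.}\end{cases}
\]
Let $v$ be a vertex that is not bad. If $v\in H$, then $v$ is the only vertex of $H$ in its bucket, so $s(\pi(v))=x_v^*$. If $v\notin H$, then its bucket contains no vertex of $H$, so $s(\pi(v))=Y_v$. In both cases $s(\pi(v))=Z_v$. The labeling $v\mapsto s(\pi(v))$ therefore cuts all but at most $D$ of the edges of $E^*$ that $Z$ cuts, and~\eqref{eq:alg} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
The algorithm stores $h$ and $\binom{2w}{2}$ counters, and it can try the labelings $s$ one at a time, using $2w$ bits for the current one. Its space is thus $O(w^2)=O(\eps^{-12}\delta^{-4})$ words.

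By~\eqref{eq:alg}, the output is the value of a cut of $G$, so $\alg\le\opt$. By a union bound, the conclusions of both lemmas hold with probability at least $1-\delta$. In that event,
\begin{align*}
\alg&\ge\val(Z)-\tfrac{\eps^2}{2}\cdot\opt &&\rhd\ \text{Lemma~\ref{lem:hash}}\\
&\ge\left(\tfrac12+\eps^2\right)\cdot\opt. &&\rhd\ \text{Lemma~\ref{lem:corrected}}\qedhere
\end{align*}
\end{proof}

\section{Conclusion}

Contracting the vertices by hash value and predicted label leaves a graph on $\poly(1/\eps)$ vertices that, with probability at least $2/3$, keeps a $\frac12+\eps^2$ fraction of the MAX-CUT value. This one fact proves the theorem of~\cite{DPV25} for insertion-only and dynamic streams at once.

We have not optimized the number of buckets, and it would be good to know how few are needed. Another question is whether contraction can also shorten the proof of the $(1-\eta)$-approximation of~\cite{DPV26}.

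\begin{thebibliography}{DPV$^+$26}

\bibitem[CCE$^+$16]{CCE16}
R.~Chitnis, G.~Cormode, H.~Esfandiari, M.~Hajiaghayi, A.~McGregor, M.~Monemizadeh, and S.~Vorotnikova.
Kernelization via sampling with applications to finding matchings and related problems in dynamic graph streams.
In \emph{SODA}, 2016.

\bibitem[CCF04]{CCF04}
M.~Charikar, K.~Chen, and M.~Farach-Colton.
Finding frequent items in data streams.
\emph{Theoretical Computer Science}, 312(1):3--15, 2004.

\bibitem[CdG$^+$24]{CdG24}
V.~Cohen-Addad, T.~d'Orsi, A.~Gupta, E.~Lee, and D.~Panigrahi.
Learning-augmented approximation algorithms for maximum cut and related problems.
In \emph{NeurIPS}, 2024.

\bibitem[CEI$^+$22]{CEI22}
J.~Y. Chen, T.~Eden, P.~Indyk, H.~Lin, S.~Narayanan, R.~Rubinfeld, S.~Silwal, T.~Wagner, D.~P. Woodruff, and M.~Zhang.
Triangle and four cycle counting with predictions in graph streams.
In \emph{ICLR}, 2022.

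\bibitem[CM05]{CM05}
G.~Cormode and S.~Muthukrishnan.
An improved data stream summary: the count-min sketch and its applications.
\emph{Journal of Algorithms}, 55(1):58--75, 2005.

\bibitem[CW79]{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem[DPV25]{DPV25}
Y.~Dong, P.~Peng, and A.~Vakilian.
Learning-augmented streaming algorithms for approximating MAX-CUT.
In \emph{ITCS}, volume 325 of \emph{LIPIcs}, article 44, 2025. arXiv:2412.09773.

\bibitem[DPV$^+$26]{DPV26}
Y.~Dong, P.~Peng, A.~Vakilian, S.~Velusamy, and X.~Xu.
Learning-augmented streaming algorithms for approximating Boolean Max-CSPs.
arXiv:2610.19460, 2026.

\bibitem[GMM25]{GMM25}
S.~Ghoshal, K.~Makarychev, and Y.~Makarychev.
Constraint satisfaction problems with advice.
In \emph{SODA}, 2025.

\bibitem[GW95]{GW95}
M.~X. Goemans and D.~P. Williamson.
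Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming.
\emph{Journal of the ACM}, 42(6):1115--1145, 1995.

\bibitem[HIKV19]{HIKV19}
C.-Y. Hsu, P.~Indyk, D.~Katabi, and A.~Vakilian.
Learning-based frequency estimation algorithms.
In \emph{ICLR}, 2019.

\bibitem[KK19]{KK19}
M.~Kapralov and D.~Krachun.
An optimal space lower bound for approximating MAX-CUT.
In \emph{STOC}, pages 277--288, 2019.

\bibitem[TCM16]{TCM16}
N.~Tang, Q.~Chen, and P.~Mitra.
Graph stream summarization: from big bang to big crunch.
In \emph{SIGMOD}, 2016.

\end{thebibliography}

\end{document}
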